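\documentclass[12pt,twoside]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk} \em}{\end{rmrk}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sc}{\mathcal{O}}
\newcommand{\is}{\mathcal{I}}
\newcommand{\ps}{\mathcal{M}}
\newcommand{\clg}{\mathcal{L}}
\newcommand{\rlg}{\mathcal{R}}
\newcommand{\qed}{\hfill {\small Q.E.D.} \par\medskip}
\newcommand{\proof}{\noindent \textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent \textsc{Proof of {#1}.} }
\newcommand{\article}[3]{\textsc{{#1}}, {\itshape {#2}}, {{#3}}.}
\newcommand{\sect}[1]{\section{{#1}}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of typical recurrence for Lorentz gases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
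\maketitle

\begin{abstract}
Lenci proved that, when the scatterers of a planar finite-horizon
Lorentz gas are chosen freely in each cell of a lattice, the
Baire-typical gas is recurrent. We give a short proof, which makes no
use of the hyperbolic theory of aperiodic billiards. The recurrent
gases form a $G_\delta$-set by Fatou's Lemma, and this set is dense
because the periodic gases are.

The same argument yields the zero-one law for recurrence in every
dimension, without a local ergodicity theorem.
\end{abstract}

\sect{Introduction}
\label{sec-intro}

In a Lorentz gas (LG), a point particle travels at unit speed among
infinitely many convex obstacles of the plane, the \emph{scatterers},
and bounces off them elastically. The natural invariant measure is
infinite, so recurrence does not follow from Poincar\'e's Theorem. For
periodic gases with finite horizon it was established by Schmidt
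\cite{sch} and Conze \cite{co}. For aperiodic gases the question is
still largely open \cite{cl}.

Lenci \cite{l2} considered the space $\clg$ of all gases obtained by
filling each cell of a lattice with a local configuration from a
compact family $\Omega$. He showed that the recurrent ones are residual
in $\clg$. His proof follows the returns to one scatterer, and
approximates a given gas by finite modifications of a periodic gas. It
therefore needs to know that recurrence spreads from one scatterer to
all the others, and that it survives finite modifications. Both facts
rest on the theory developed in \cite{l1}: stable and unstable manifolds
in infinite measure, their absolute continuity, and local ergodicity.

Troubetzkoy \cite{t} later gave a softer argument for wind-tree models
and for two families of LGs, which may have infinite horizon. He
surrounds the origin with wide annuli copied from a recurrent table, and
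controls the escaping orbits through their last visits to a sequence of
closed curves. That proof is written for discrete sets of local
configurations. The case of continuously varying obstacles is only
indicated, as being more complicated because the phase space changes
with the table.

\medskip

Here we prove Lenci's theorem for every compact $\Omega$, using neither
the results of \cite{l1} nor annuli. Two changes to his proof make this
possible. First, we follow the returns to \emph{every} scatterer. This
costs only a countable intersection, and recurrence then follows from
Poincar\'e's Theorem. Second, we approximate a gas by \emph{repeating} a
large piece of it, so that the approximants are exactly periodic.
Describing collisions by their normal vector puts all the gases on one
phase space. The outcome is slightly stronger than the original: the set
of recurrent gases is itself a dense $G_\delta$, and the scatterers need
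only vary continuously in the $C^0$ sense (Section \ref{sec-model}). The
zero-one law of \cite{l2} is a quick consequence (Section
\ref{sec-meas}).

Several ingredients have precedents. The persistence of non-singular
returns under perturbation is used in \cite{l2}, where periodic
extensions also appear, in a proof of topological transitivity. For
wind-tree models with discrete $\Omega$, the recurrent tables are
written as a $G_\delta$-set in \cite[Prop.~1]{t}, and a zero-one law is
deduced. Gutkin \cite{g} has a dense $G_\delta$ of conservative
$\Z$-periodic polygonal surfaces. In billiards, approximation arguments
of this kind go back to Zemlyakov and Katok \cite{zk}.

Beyond the invariance of the billiard measure, the only result on
billiards that we use is the Schmidt--Conze theorem, which is also used
in \cite{l2} and, for LGs, in \cite{t}. No proof can do without it, since
it is the very statement to be proved when $\Omega$ is a point. For
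completeness, the Appendix derives it from the classical limit theorems
for Sinai billiards.

\sect{Definitions and preliminary results}
\label{sec-defs}

A LG is a locally finite family $\{\Sc_\alpha\}_{\alpha\in\is}$ of
bounded, open, convex subsets of $\R^2$, with $C^3$ boundaries and
pairwise disjoint closures. As in \cite{l2}, the curvature $k$ of the
boundaries and the free path $\tau$ between collisions are assumed to
satisfy
\begin{equation}
  0 < k_m \le k \le k_M < \infty, \qquad
  0 < \tau_m \le \tau \le \tau_M < \infty.
  \label{cond}
\end{equation}

For $u \in S^1$, call $q_\alpha(u)$ the point of $\partial\Sc_\alpha$
whose outer normal is $u$. It is the unique maximizer of
$\langle\,\cdot\,,u\rangle$ on $\partial\Sc_\alpha$. Set
\[
  H := \{ (u,v) \in S^1 \times S^1 \mid \langle u,v \rangle \ge 0 \},
  \qquad \ps_\alpha := \{\alpha\} \times H, \qquad \ps := \is \times H,
\]
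with the discrete topology on $\is$. Thus each cylinder $\ps_\alpha$ is
compact and open in $\ps$. The point $x = (\alpha,u,v)$ stands for a
particle leaving $q_\alpha(u)$ with velocity $v$. Its free path $\tau$
is the first positive time at which the ray from $q_\alpha(u)$ in the
direction $v$ meets the closure of a scatterer. The billiard map is
given by $Tx = (\beta,u',v')$, where
\begin{equation}
  q_\alpha(u) + \tau v = q_\beta(u'), \qquad
  v' = v - 2 \langle v,u' \rangle u'.
  \label{def-t}
\end{equation}
By strict convexity, $\beta \ne \alpha$.

It is standard \cite{cm} that $T$ is a Borel bijection preserving the
Liouville measure, which in these coordinates reads
$d\mu = k^{-1} \langle u,v \rangle \, du\, dv$. On each cylinder, $\mu$
is finite and has the same null sets as $\lambda$, the normalized
Lebesgue measure of $H$. We call $(\alpha,u,v)$ \emph{tangential} if
$\langle u,v \rangle = 0$, and we call $x$ \emph{non-singular} if no
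$T^n x$, $n \ge 1$, is tangential. Since the tangential points form a
null set, almost every point is non-singular.

\begin{definition}
  A LG is \textbf{recurrent} if, for each measurable $A \subseteq \ps$,
  almost every $x \in A$ has $T^n x \in A$ for some $n \ge 1$.
\end{definition}

The following criterion is classical (cf.\ \cite[\S 1.1]{a}).

\begin{lemma}
  Fix a countable partition of $\ps$ into sets of finite measure. The
  gas is recurrent if and only if, for each element $P$ of the
  partition, almost every point of $P$ returns to $P$.
  \label{lemma-rec}
\end{lemma}

\proof Necessity is clear. Conversely, the first-return map to $P$ is
defined almost everywhere, is injective, and agrees with $T^n$ on the
set where the return time is $n$. As $\mu(P) < \infty$, it is a
measure-preserving bijection of $P$, up to null sets. By Poincar\'e's
Theorem, almost every point of $A \cap P$ returns to $A \cap P$. Now
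take the union over $P$.
\qed

A LG is \emph{periodic} if it is invariant under some co-compact lattice
of translations.

\begin{theorem}
  \emph{\cite{sch, co}} Every periodic LG satisfying \eqref{cond} is
  recurrent.
  \label{thm-per}
\end{theorem}

\sect{Model and topological typicality}
\label{sec-model}

We recall the model of \cite{l2}. Let $\Gamma \subset \R^2$ be a
co-compact lattice and $\Omega$ a set of local configurations. Each
$\omega \in \Omega$ specifies scatterers $\Sc^{(1)}(\omega), \ldots,
\Sc^{(N)}(\omega)$, all lying in a bounded set that does not depend on
$\omega$. (A non-random scatterer that straddles several cells is
assigned to one of them.) An element $\ell = \{\ell_\gamma\}$ of
$\clg := \Omega^\Gamma$ has the scatterers
\[
  \Sc_\alpha(\ell) := \Sc^{(i)}(\ell_\gamma) + \gamma, \qquad
  \alpha = (\gamma,i) \in \is := \Gamma \times \{1,\ldots,N\}.
\]
It is assumed that every $\ell \in \clg$ is a LG satisfying
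\eqref{cond}. All these gases share the phase space $\ps$. We write
$T_\ell$ and $q_\alpha(\ell,u)$ for the objects that depend on $\ell$.

\begin{definition}
  A distance $d_\Omega$ on $\Omega$ is called \textbf{admissible} if:
  \begin{itemize}
    \item[(a)] it makes $\Omega$ compact;
    \item[(b)] the curves $\partial\Sc^{(i)}(\omega)$ have
    parametrizations $\xi^{(i)}_\omega : S^1 \to \R^2$ that depend
    continuously on $\omega$ in the uniform norm.
  \end{itemize}
  \label{def-adm}
\end{definition}

The distances `compatible with the dynamics' of \cite[Def.~3.1]{l2} are
admissible, since there \emph{(b)} is required in the $C^3$ norm. We
give $\clg$ the product topology. This is the topology of the complete
metric $\sum_\gamma 2^{-|\gamma|} d_\Omega(\ell_\gamma,\ell'_\gamma)$
used in that paper. The next statement contains \cite[Thm.~3.2]{l2}.

\begin{theorem}
  If $d_\Omega$ is admissible, then the set $\rlg$ of all recurrent
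  gases of $\clg$ is a dense $G_\delta$-set.
  \label{thm-main}
\end{theorem}

We need one geometric fact, which is proved right after the theorem.

\begin{lemma}
  If $(\ell^j,x_j) \to (\ell,x)$ in $\clg \times \ps$ and $T_\ell x$ is
  not tangential, then $T_{\ell^j} x_j \to T_\ell x$.
  \label{lemma-cont}
\end{lemma}

\proofof{Theorem \ref{thm-main}} Let $A_\alpha(\ell)$ be the set of
points of $\ps_\alpha$ that return to $\ps_\alpha$ under $T_\ell$, and
put $p_\alpha(\ell) := \lambda(A_\alpha(\ell))$. By Lemma
\ref{lemma-rec},
\begin{equation}
  \rlg = \bigcap_{\alpha \in \is} \, \bigcap_{m \ge 1}
  \left\{ \ell \in \clg \;\Big|\; p_\alpha(\ell) > 1 - \frac1m \right\}.
  \label{g-delta}
\end{equation}

Suppose that $\ell^j \to \ell$. Take $x \in A_\alpha(\ell)$,
non-singular for $\ell$, and $n \ge 1$ with $T_\ell^n x \in \ps_\alpha$.
Applying Lemma \ref{lemma-cont} $n$ times gives $T_{\ell^j}^n x \to
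T_\ell^n x$, so $x \in A_\alpha(\ell^j)$ for all large $j$. Fatou's
Lemma now yields
\[
  p_\alpha(\ell) \le \liminf_{j \to \infty} p_\alpha(\ell^j).
\]
Hence each set on the right of \eqref{g-delta} is open, and $\rlg$ is a
$G_\delta$-set.

For the density, choose a basis to identify $\Gamma$ with $\Z^2$. Given
$\ell \in \clg$, let $\ell^L \in \clg$ be the $(2L+1)\Gamma$-periodic
gas that agrees with $\ell$ on $\{-L,\ldots,L\}^2$. Then $\ell^L \in
\rlg$ by Theorem \ref{thm-per}, and $\ell^L \to \ell$ as $L \to \infty$.
\qed

\proofof{Lemma \ref{lemma-cont}} The point $q_\alpha(\ell,u)$ depends
continuously on $(\ell,u)$. Indeed, by Definition
\ref{def-adm}\emph{(b)}, it is the unique maximizer of a linear function
on a compact curve, and both the function and the curve vary uniformly.
It follows that the condition $z \in \Sc_\alpha(\ell)$ is open in
$(z,\ell)$, because it is equivalent to
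$\max_u \langle z - q_\alpha(\ell,u), u \rangle < 0$.

We may assume that $x = (\alpha,u,v)$ and $x_j = (\alpha,u_j,v_j)$. Let
$q, q_j$ be their base points and $\tau, \tau_j$ their free paths, in
$\ell$ and $\ell^j$ respectively. Then $q_j \to q$. Since $T_\ell x$ is
not tangential, $q + sv$ lies inside a scatterer of $\ell$ for every $s$
slightly larger than $\tau$. By openness, $q_j + s v_j$ lies inside a
scatterer of $\ell^j$ for large $j$. Therefore $\limsup_j \tau_j \le
\tau$.

In particular, the points $T_{\ell^j} x_j$ stay in finitely many
cylinders, all different from $\ps_\alpha$. By compactness, it suffices
to identify an arbitrary limit point $(t,(\beta,u',v'))$ of the sequence
$(\tau_j, T_{\ell^j} x_j)$. Passing to the limit in \eqref{def-t}, we get
\[
  q + tv = q_\beta(\ell,u'), \qquad v' = v - 2\langle v,u' \rangle u',
  \qquad 0 \le t \le \tau.
\]
Here $t > 0$, because $\beta \ne \alpha$ and distinct scatterers have
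disjoint closures. The minimality of $\tau$ forces $t = \tau$, and so
$(\beta,u',v') = T_\ell x$.
\qed

\begin{remark}
  The number $N$ may also be a locally constant function of $\omega$,
  and hence an arbitrary function if $\Omega$ is finite. Along a
  convergent sequence of gases, the labels present in any bounded region
  are eventually the same, so Lemma \ref{lemma-cont} is unaffected. In
  \eqref{g-delta} one sets $p_\alpha := 1$ on the open and closed set of
  gases that have no scatterer labeled $\alpha$.
\end{remark}

\sect{Measure-theoretic typicality}
\label{sec-meas}

Now let $(\Omega,\mathcal{C},\pi)$ be a probability space, with no
distance given. Assume that the scatterers are random variables, i.e.,
that $\omega \mapsto \xi_\omega := (\xi^{(1)}_\omega, \ldots,
\xi^{(N)}_\omega)$ is a measurable map into $C(S^1,\R^2)^N$. Denote by
$\Pi := \pi^{\otimes\Gamma}$ the product measure on $\clg$. Lenci
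conjectured that $\Pi(\rlg) = 1$. We do not address the conjecture, but
we recover his zero-one law \cite[Thm.~4.2]{l2}, with no need to
complete the $\sigma$-algebra.

\begin{theorem}
  The set $\rlg$ belongs to $\mathcal{C}^{\otimes\Gamma}$, and
  $\Pi(\rlg)$ is either $0$ or $1$.
  \label{thm-0-1}
\end{theorem}

\proof Let $\Omega'$ be the image of $\omega \mapsto \xi_\omega$, with
the uniform distance. It satisfies Definition \ref{def-adm}\emph{(b)},
and the compactness of $\Omega$ was not used in the proof of Theorem
\ref{thm-main}. So the recurrent gases form a $G_\delta$-subset of
$(\Omega')^\Gamma$. As $\Omega'$ is separable, this subset belongs to
the product of the Borel $\sigma$-algebras, and its preimage $\rlg$
belongs to $\mathcal{C}^{\otimes\Gamma}$. Finally, $\rlg$ is invariant
under the shift action of $\Gamma$, which is ergodic for $\Pi$.
\qed

\begin{remark}
  Only the density of $\rlg$ depended on being in the plane. In $\R^d$,
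  for scatterers with positive definite second fundamental form, replace
  $S^1$ by $S^{d-1}$ and $k$ by the Gaussian curvature. The proofs that
  $\rlg$ is a $G_\delta$-set and that Theorem \ref{thm-0-1} holds are
  then unchanged. In \cite[Rem.~4.3]{l2} the $d$-dimensional zero-one
  law was conditional on the local ergodicity theorem.
\end{remark}

\appendix

\sect{Appendix: The periodic case}

This appendix is only for the reader who prefers not to quote Theorem
\ref{thm-per}. The result and the strategy are those of Schmidt and
Conze, and the averaging step is the one behind Eagleson's theorem
\cite{e}.

Identify the lattice of periods with $\Z^2$, and pick one scatterer from
each of its finitely many orbits. Let $\Sigma$ be the union of their
cylinders, and $\nu$ the normalized restriction of $\mu$ to $\Sigma$.
Then
\[
  \ps \simeq \Sigma \times \Z^2, \qquad T(x,z) = (Fx, z + e(x)),
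\]
where $F$ is the map of a Sinai billiard on the torus and $e$ is
bounded, because the horizon is finite. Set $S_n := \sum_{i=0}^{n-1} e
\circ F^i$. We use two classical facts.

\begin{theorem}
  \emph{\cite{si, bs, bsc}; see also \cite[Ch.~6--7]{cm}.} The system
  $(\Sigma,F,\nu)$ is ergodic, and $S_n/\sqrt{n}$ converges in
  distribution, relative to $\nu$, to a centered Gaussian vector $G$ of
  $\R^2$.
  \label{thm-clt}
\end{theorem}

\proofof{Theorem \ref{thm-per}} By Lemma \ref{lemma-rec}, applied to the
sets $\Sigma \times \{z\}$, it suffices to show that
$W := \{ x \in \Sigma \mid S_n(x) \ne 0 \ \forall n \ge 1 \}$ is null.
Put $g(z) := \max\{1-|z|, 0\}$ and, for integers $R \ge 1$,
\[
  a_n(R) := \int (\chi_W \circ F^n) \, g(S_n/R) \, d\nu.
\]
For each $x$, the lattice points $S_n(x)$ with $F^n x \in W$ are
pairwise distinct. So $\sum_n a_n(R) \le \sum_{z \in \Z^2} g(z/R) \le
9R^2$, that is,
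\begin{equation}
  \int_0^\infty a_{[tR^2]}(R) \, dt \le 9,
  \label{count}
\end{equation}
where $[\,\cdot\,]$ is the integer part.

Fix $K \ge 1$. Compose the integrand of $a_n(R)$ with $F^i$ and average
over $0 \le i < K$. Since $|S_n \circ F^i - S_n| \le 2K\|e\|_\infty$,
and $g$ is 1-Lipschitz with values in $[0,1]$, we obtain
\[
  \left| a_n(R) - \nu(W) \int g(S_n/R) \, d\nu \right|
  \le \frac{2K\|e\|_\infty}{R} +
  \left\| \frac1K \sum_{i=0}^{K-1} \chi_W \circ F^i - \nu(W)
  \right\|_{L^1}.
\]
Take $n = [tR^2]$, with $t > 0$. Let $R \to \infty$ and then $K \to
\infty$. Theorem \ref{thm-clt} and the Ergodic Theorem give
$a_{[tR^2]}(R) \to \nu(W) \, \mathbb{E}\, g(\sqrt{t}\, G)$. By
\eqref{count} and Fatou's Lemma,
\[
  9 \ge \nu(W) \; \mathbb{E} \int_0^\infty g(\sqrt{t}\, G) \, dt
  = \frac{\nu(W)}{3} \, \mathbb{E}\, |G|^{-2}.
\]
The last expectation is infinite. In fact, $G$ is distributed as a
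linear image of a standard planar Gaussian vector $Z$, and
$\mathbb{E}\,|Z|^{-2} = \int_0^\infty r^{-1} e^{-r^2/2} \, dr = \infty$.
Hence $\nu(W) = 0$.
\qed

\end{document}
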